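\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\eb}{\varepsilon}
\newcommand{\Dt}{\partial_t}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Slightly compressible Navier--Stokes equations]
{Global regularity and attractors for 3D slightly compressible Navier--Stokes and Brinkman--Forchheimer equations in Bernoulli form}
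\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Navier--Stokes--Brinkman--Forchheimer equations are studied in a bounded 3D domain with no-slip boundary conditions. The momentum equation is kept, and incompressibility is relaxed to $\eb\Dt p+\divv u=0$, where $p$ is the Bernoulli pressure. However small $\eb>0$ is, this system is shown to be globally well-posed for arbitrarily large data. No damping is needed: the quadratic Forchheimer law and the pure Navier--Stokes case are both covered. Finite-energy solutions are regular for positive time, with bounds polynomial in $1/\eb$, and there are regular finite-dimensional global and exponential attractors. As $\eb\to0$, solutions converge along subsequences to Leray--Hopf solutions, and the attractors approach the weak attractor of the incompressible equations.
\end{abstract}

\maketitle
\tableofcontents

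\section{Introduction}

This paper is devoted to the slightly compressible Navier--Stokes--Brinkman--Forchheimer system
\begin{equation}\label{0.sys}
\begin{cases}
\Dt u+(u,\nabla)u-\Delta u-\kappa\nabla\divv u+\nabla p_s+f(u)=g,\quad u\big|_{\partial\Om}=0,\\
\eb\Dt p+\divv u=0,\quad p:=p_s+\frac12|u|^2,\quad (u,p)\big|_{t=0}=(u_0,p_0)
\end{cases}
\end{equation}
in a smooth bounded domain $\Om\subset\R^3$. The unknowns are the velocity $u$ and the static pressure $p_s$, and $p$ is the Bernoulli pressure. The parameter $\eb$ measures compressibility and $g$ is a given force. The shear viscosity is scaled to one, so Stokes' hypothesis on the viscous stress gives $\kappa=\frac13$. The main examples of the drag are $f=0$ and the Darcy--Forchheimer law $f(u)=c_1u+c_2|u|u$.

Replacing $\divv u=0$ by an evolution equation for the pressure is the artificial compressibility method of Chorin and Temam \cite{Cho,Tem}. When $\divv u\ne0$, multiplication of the momentum equation by $u$ leaves the term $(p_s+\frac12|u|^2,\divv u)$, and there are two ways to recover an energy law. The customary one is to relax $p_s$ and add the artificial term $\frac12u\divv u$ to the momentum equation. We call the result Temam's form. The other is to leave the inertial term alone and relax the quantity which actually multiplies $\divv u$. This gives \eqref{0.sys}. Both systems have the same equilibria as the incompressible problem, and both reduce to it at $\eb=0$.

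With $A:=-\Delta-\kappa\nabla\divv$, Lamb's identity turns \eqref{0.sys} into
\begin{equation}\label{0.main}
\Dt u+Au+\curl u\times u+\nabla p+f(u)=g,\qquad \eb\Dt p+\divv u=0 .
\end{equation}
For $f=g=0$ it follows that
$$
\eb\Dt^2p-(1+\kappa)\eb\Delta\Dt p-\Delta p=\divv(\curl u\times u).
$$
This is a viscous version of the equation of vortex sound, in which the total head is also the acoustic variable, see \cite{Howe}.

Attractors for Temam's form were constructed in 2D in \cite{GT,FG}. In 3D, Kalantarov and Zelik \cite{KZ} proved well-posedness and the existence of regular global and exponential attractors with Dirichlet boundary conditions. In the presence of the inertial term they need a drag growing \emph{faster than} $|u|^3$. The same threshold appears for the incompressible equations, where the cubic case is also accessible if the coefficient is large, see \cite{KZ12,HR}. Thus the physical quadratic law and the case $f=0$ are excluded. For $f=0$ the large-data theory of artificial compressibility deals with weak solutions, see \cite{Tem,DM,BS}. For the related penalized equations, see the discussion of the regularity problem in \cite{PS}; the recent global result \cite{AMP} requires a biharmonic viscosity. For the incompressible equations, blow-up with a smooth force was announced by OpenAI in September 2026, see \cite{LR}.

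Our aim is to show that system \eqref{0.sys} needs no damping at all. Let $\bar L^2$ and $\bar H^s$ be the spaces of functions with zero mean, and let
$$
E:=H^1_0(\Om)\times\bar L^2(\Om),\qquad E^1:=[H^2(\Om)\cap H^1_0(\Om)]\times\bar H^1(\Om).
$$
We prove the following.
\begin{enumerate}
\item Problem \eqref{0.sys} is globally well-posed and dissipative in $E$ and in $E^1$. Every weak energy solution is strong for $t>0$, with bounds polynomial in $1/\eb$ and in the energy (Theorems \ref{Th.main} and \ref{Th.reg}, Corollary \ref{Cor.weak}).
\item It has global and exponential attractors which are bounded in $E^1$. The dimension of the global attractor is at most a power of $\eb^{-1}+\|g\|_{L^2}$ (Theorem \ref{Th.attr}).
\item For the two main examples of $f$, in every smooth bounded domain, the limits as $\eb\to0$ are Leray--Hopf solutions, and the attractors approach the weak attractor of the incompressible equations (Theorem \ref{Th.lim}).
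\end{enumerate}
So an arbitrarily small compressibility of this kind regularizes the 3D Navier--Stokes equations. We know of no earlier large-data regularity theorem for a 3D artificial compressibility system without strong damping or hyperviscosity.

The reason is as follows. The energy law bounds both $u$ and $p$ in $L^\infty(L^2)$. For the velocity this is supercritical. For the pressure it is \emph{subcritical}, since the scale-invariant class is $L^\infty(L^{3/2})$. On the other hand, $\curl u\times u$ is pointwise orthogonal to $u$, so the pressure is the only source of concentration of $|u|$. We subtract from $u$ its static response $-A^{-1}\nabla p$ to the pressure. The remainder then satisfies a closed $L^q$-estimate with $q>3$.

The ingredients have predecessors. Larios \cite{Lar} used the pointwise orthogonality to prove global regularity for $\Dt u+\curl u\times u=\Delta u+g$, an equation with no pressure which does not approximate the Navier--Stokes system. A penalized Bernoulli function is used for a stationary problem in \cite{LZZ}. Regularity criteria in terms of the Bernoulli pressure are known for incompressible flows, see \cite{SS}. The subtraction of $A^{-1}\nabla p$ and the $L^q$-estimate for the Lam\'e operator, with the same restriction on $\kappa$ as ours, appear in the conditional regularity theory of compressible flows, see \cite{SWZ}. The point of the present paper is that for \eqref{0.sys} the energy itself supplies the pressure bound which such criteria have to assume. Our treatment of dissipativity and attractors follows the scheme of \cite{KZ}.

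We assume everywhere that
\begin{equation}\label{0.par}
0<\eb\le1,\qquad 0\le\kappa<8,
\end{equation}
and that $f\in C^1(\R^3,\R^3)$ satisfies $f(0)=0$ and
\begin{equation}\label{0.f}
f'(u)\ge-L,\qquad |f'(u)|\le C(1+|u|^2),\qquad |f(u)|^{6/5}\le C\,(f(u)\cdot u+C_f).
\end{equation}
These conditions hold for $f(u)=c_1u+c_2|u|u+c_3|u|^2u$ with any $c_i\ge0$. This is the range of growth left out in \cite{KZ}.

Global well-posedness is proved in \S\ref{s1}, whose core is Lemma \ref{Lem.key}. Higher regularity and attractors are treated in \S\ref{s2} and \S\ref{s3}, and the limit $\eb\to0$ in \S\ref{s4}. In \S\ref{s5} we indicate some extensions and the limits of the method. The Appendix contains a decay estimate for the linear pressure equation.

\section{Well-posedness, dissipativity and partial smoothing}\label{s1}

In this section $g\in L^\infty(\R_+,L^2(\Om))$ may depend on time. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and set
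$$
\Gamma:=1+\|g\|^2_{L^\infty(L^2)},\qquad \Lambda_0:=\eb^{-1}+\|g\|_{L^\infty(L^2)}.
$$
The symbol $\cP(x)$ stands for $C(1+x)^\gamma$, where $C$ depends only on $\Om,f,\kappa$ and $\gamma$ only on $\kappa$. Both may change from line to line.

The operator $A$ with Dirichlet conditions is positive and self-adjoint. Let $\cH^s:=D(A^{s/2})$. Then $\cH^1=H^1_0$, $\cH^2=H^2\cap H^1_0$, and $\cH^s\subset H^s$ for $s\in[0,2]$. By duality, $L^r\subset\cH^{-\sigma}$ if $\frac1r=\frac12+\frac\sigma3$ and $\sigma\in[0,1]$. Moreover,
\begin{equation}\label{1.heat}
\|e^{-tA}\|_{\cH^{s}\to\cH^{s'}}\le Ct^{-(s'-s)/2}e^{-\alpha t},\qquad s'\ge s,
\end{equation}
for some $\alpha>0$. We also use the Bogovskii operator, a bounded right inverse $\fB:\bar L^2\to H^1_0$ of the divergence, see \cite{Gal}. Finally, we put
$$
N(u):=\curl u\times u+f(u),\qquad F:=g-Au-N(u),\qquad \cE:=\|u\|^2+\eb\|p\|^2 .
$$

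\begin{definition}
A strong solution on an interval $I$ is a pair $(u,p)\in C(I,E)$ which satisfies \eqref{0.main} in the sense of distributions.
\end{definition}

For such a solution $\Dt u\in L^\infty_{loc}(I,H^{-1})$ and $p\in C^1(I,\bar L^2)$, so the equation may be multiplied by $u$ and by $\fB p$. We begin with an energy bound which is uniform in $\eb$.

\begin{theorem}\label{Th.en}
There is a constant $C$, independent of $\eb$, such that every strong solution satisfies, as long as it exists,
\begin{equation}\label{1.dis}
\cE(t)\le C(\cE(0)+\Gamma^3)\ \text{ for } t\ge0,\qquad \cE(t)\le C\Gamma^3\ \text{ for } t\ge C\cE(0)^{2/3}.
\end{equation}
\end{theorem}

\begin{proof}
Multiplication by $u$ gives the energy identity
\begin{equation}\label{1.en}
\tfrac12\cE'+\|\nabla u\|^2+\kappa\|\divv u\|^2+(f(u),u)=(g,u).
\end{equation}
Let $m(u):=\int_\Om(f(u)\cdot u+C_f)\,dx\ge0$. Then
\begin{equation}\label{1.en1}
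\cE'+\|\nabla u\|^2+2m(u)\le C\Gamma .
\end{equation}
By \eqref{0.f} and the embedding $L^{6/5}\subset H^{-1}$,
\begin{equation}\label{1.F}
\|F\|_{H^{-1}}\le C\big(\|g\|+\|\nabla u\|+\|\nabla u\|^{3/2}\|u\|^{1/2}+m(u)^{5/6}\big).
\end{equation}
Put $\pi:=\sqrt\eb\,p$ and $\Phi:=\sqrt\eb\,(u,\fB\pi)$. The two equations in \eqref{0.main} give
\begin{equation}\label{1.bog}
\Phi'=\|\pi\|^2-(u,\fB\divv u)+\sqrt\eb\,\langle F,\fB\pi\rangle .
\end{equation}
For small $\delta>0$ the function $\cE_\delta:=\cE-\delta\Phi$ lies between $\frac12\cE$ and $\frac32\cE$. Young's inequality yields
$$
C\delta\|\nabla u\|^{3/2}\cE^{3/4}+C\delta\, m(u)^{5/6}\cE^{1/2}\le\tfrac14\|\nabla u\|^2+m(u)+C'\delta^4\cE^3 .
$$
Combining this with \eqref{1.en1}--\eqref{1.bog}, we obtain, for all small $\delta$,
$$
\cE_\delta'+c\delta\,\cE_\delta\le C\Gamma+C\delta^4\cE_\delta^3 ,
$$
where $c,C>0$ do not depend on $\delta$ or $\eb$.

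Suppose $\cE(t_0)\le R$, and take $\delta=\delta_1R^{-2/3}$ with a small constant $\delta_1$. If $R\ge R_0:=C_1\Gamma^3$ with $C_1$ large, then $\cE_\delta'\le-\frac c2\delta\cE_\delta$ whenever $\frac14R\le\cE_\delta\le\frac32R$. Hence $\cE(t)\le3R$ for $t\ge t_0$, and $\cE(t)\le R/2$ for $t\ge t_0+CR^{2/3}$. We start from $R=\max\{\cE(0),R_0\}$ and halve $R$ as long as $R>R_0$. The waiting times form a geometric series, and \eqref{1.dis} follows.
\end{proof}

Next we separate the parabolic part of the system. Let
$$
W:=-A^{-1}\nabla,\qquad \fA:=\divv W,\qquad w:=Wp,\qquad v:=u-w .
$$
By elliptic regularity and interpolation, $W:\bar H^s\to\cH^{1+s}$ and $\divv:\cH^{1+s}\to\bar H^s$ are bounded for $s\in[0,1]$. For $u\in H^1_0$ and $h\in L^2$ we have $(W\divv u,h)=-(u,\nabla\divv A^{-1}h)$, so
\begin{equation}\label{1.W}
\|W\divv u\|\le C\|u\| .
\end{equation}
Since $Au+\nabla p=Av$, system \eqref{0.main} is equivalent to
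\begin{equation}\label{1.vp}
\begin{cases}
\Dt v+Av=G:=g-N(u)+\eb^{-1}W\divv u,\\
\eb\Dt p+\fA p=-\divv v .
\end{cases}
\end{equation}
We identify a state $\xi=(u,p)$ with $(v,p)$. The spaces $E^s:=\cH^{1+s}\times\bar H^s$, $s\in[0,1]$, are given the equivalent norms $\|\xi\|_{E^s}:=\|v\|_{\cH^{1+s}}+\|p\|_{\bar H^s}$, so that $E^0=E$. Let
$$
T(t)(v,p):=(e^{-tA}v,\,e^{-t\fA/\eb}p).
$$
By Proposition \ref{Prop.A}, for some $\alpha>0$,
\begin{equation}\label{1.T}
\|T(t)\|_{\mathcal L(E)}\le e^{-\alpha t},\qquad \|T(t)\|_{\mathcal L(E^s)}\le Ce^{-\alpha t}.
\end{equation}
Strong solutions are exactly the solutions in $C(I,E)$ of the equation $\xi(t)=T(t)\xi_0+K(t)\xi_0$, where
\begin{equation}\label{1.K}
K(t)\xi_0:=\Big(\int_0^te^{-(t-s)A}G(s)\,ds,\ -\frac1\eb\int_0^te^{-(t-s)\fA/\eb}\divv v(s)\,ds\Big).
\end{equation}

\begin{proposition}\label{Prop.loc}
For every $M\ge1$ there is $\tau=1/\cP(M+\Lambda_0)\le1$ such that each $\xi_0$ with $\|\xi_0\|_E\le M$ generates a unique strong solution on $[0,\tau]$, and $\|\xi(t)\|_E\le2M$ there. The function $v$ is locally bounded in $\cH^{4/3}$ on $(0,\tau]$. For two such initial data and $t\le\tau$,
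\begin{equation}\label{1.lip}
\begin{aligned}
\|\xi_1(t)-\xi_2(t)\|_E&\le2\|\xi_1(0)-\xi_2(0)\|_E,\\
\|K(t)\xi_1(0)-K(t)\xi_2(0)\|_{E^{1/3}}&\le\cP(M+\Lambda_0)\|\xi_1(0)-\xi_2(0)\|_E .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By H\"older's inequality, \eqref{0.f} and \eqref{1.W}, the map $\xi\mapsto G$ sends the $2M$-ball of $E$ to $L^{3/2}\subset\cH^{-1/2}$. Its bound and Lipschitz constant are at most $\cP(M+\Lambda_0)$. The kernel in \eqref{1.heat} from $\cH^{-1/2}$ to $\cH^1$ is $t^{-3/4}$, which is integrable. The contraction principle now gives existence, uniqueness and the first line of \eqref{1.lip}.

The kernel from $\cH^{-1/2}$ to $\cH^{4/3}$ is $t^{-11/12}$, which is also integrable. This bounds the first component of $K$, and of a difference of two values of $K$, in $\cH^{4/3}$. Consequently
$$
\|v(s)\|_{\cH^{4/3}}\le\cP s^{-1/6},\qquad \|v_1(s)-v_2(s)\|_{\cH^{4/3}}\le\cP s^{-1/6}\|\xi_1(0)-\xi_2(0)\|_E .
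$$
Inserting the last bound in the second component of \eqref{1.K} completes the proof.
\end{proof}

We come to the key estimate. Since $\kappa<8$, we can fix $q\in(3,4]$ such that
\begin{equation}\label{1.q}
\theta:=q-1-\tfrac14\kappa(q-2)^2>0 .
\end{equation}
From now on $\Lambda:=\Lambda_0+\cE(0)$.

\begin{lemma}\label{Lem.key}
Every strong solution satisfies, as long as it exists,
\begin{equation}\label{1.Lq}
\|u(t)\|_{L^q}\le\cP(\Lambda+t^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{Th.en} bounds $u$ and $p$ in $L^2$. Together with \eqref{1.W} this gives
\begin{equation}\label{1.w}
\|v\|+\|w\|_{H^1}+\eb^{-1}\|W\divv u\|\le\cP(\Lambda).
\end{equation}
Let $\rho:=|v|$ and
$$
Y:=\int_\Om\rho^q\,dx,\qquad \cD:=\int_\Om\rho^{q-2}|\nabla v|^2\,dx .
$$
By the Sobolev inequality, $\|v\|^q_{L^{3q}}=\|\rho^{q/2}\|^2_{L^6}\le C\cD$.

We multiply the first equation of \eqref{1.vp} by $\rho^{q-2}v$. To justify this, note that for $t>0$ the function $v$ is locally bounded in $H^{4/3}\subset L^{18}\cap W^{1,18/7}$. Since $q\le4$, the multiplier is locally bounded in $H^1_0$. Also $v$ is locally Lipschitz in time with values in $H^{-1}$. By convexity of the $L^q$-functional, $Y$ is locally Lipschitz and $Y'=q\langle\Dt v,\rho^{q-2}v\rangle$ almost everywhere.

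The viscous term $\langle Av,\rho^{q-2}v\rangle$ equals
$$
\int_\Om\rho^{q-2}\Big(|\nabla v|^2+(q-2)|\nabla\rho|^2+\kappa(\divv v)^2+\kappa(q-2)\divv v\ \frac v\rho\cdot\nabla\rho\Big)dx .
$$
The sum of the last two terms in the bracket is at least $-\frac14\kappa(q-2)^2|\nabla\rho|^2$. Since $|\nabla\rho|\le|\nabla v|$, we get
\begin{equation}\label{1.coer}
\langle Av,\rho^{q-2}v\rangle\ge\min\{1,\theta\}\,\cD .
\end{equation}

For the nonlinear terms we use $u=v+w$ and \eqref{0.f}. At almost every point,
$$
(\curl u\times u)\cdot v=(\curl u\times w)\cdot v,\qquad f(u)\cdot v\ge f(w)\cdot v-L\rho^2 .
$$
The first identity removes the term which is cubic in $v$. Hence
$$
G\cdot v\le C|\nabla v|\,|w|\,\rho+L\rho^2+h\rho,
$$
where
$$
h:=|g|+\eb^{-1}|W\divv u|+C|\nabla w|\,|w|+|f(w)| .
$$
By \eqref{1.w}, $\|h\|_{L^{3/2}}\le\cP(\Lambda)$. H\"older's inequality and interpolation give
\begin{align*}
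\int_\Om|\nabla v|\,|w|\,\rho^{q-1}dx&\le\cD^{1/2}\|w\|_{L^6}\|\rho^{q/2}\|_{L^3}\le C\|w\|_{L^6}\,\cD^{3/4}Y^{1/4},\\
\int_\Om h\rho^{q-1}dx&\le\|h\|_{L^{3/2}}\|v\|^{q-1}_{L^{3(q-1)}}\le C\|h\|_{L^{3/2}}\,\cD^{(q-1)/q}.
\end{align*}
Both powers of $\cD$ are less than one. By \eqref{1.coer} and Young's inequality,
$$
Y'+c\,\cD\le C(1+\|w\|^4_{L^6})Y+C\|h\|^q_{L^{3/2}}\le\cP(\Lambda)(1+Y).
$$
Finally, $\|v\|_{L^q}\le\|v\|^{1-\vartheta}\|v\|^\vartheta_{L^{3q}}$ with $\vartheta=\frac{3(q-2)}{3q-2}\in(0,1)$. Thus $Y\le\cP(\Lambda)\cD^\vartheta$, and
$$
Y'+\cP(\Lambda)^{-1}Y^{1/\vartheta}\le\cP(\Lambda).
$$
As $1/\vartheta>1$, this implies $Y(t)\le\cP(\Lambda)(1+t^{-\vartheta/(1-\vartheta)})$, whatever $Y(0)$ is. It remains to add the bound \eqref{1.w} for $w$.
\end{proof}

The following theorem is the main result of the paper.

\begin{theorem}\label{Th.main}
Let \eqref{0.par} and \eqref{0.f} hold, and let $g\in L^\infty(\R_+,L^2(\Om))$. Then for every $\xi_0=(u_0,p_0)\in E$ problem \eqref{0.sys} has a unique strong solution on $[0,\infty)$. It satisfies
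\begin{equation}\label{1.main}
\|\xi(t)\|_E\le\cP\big(\eb^{-1}+\|g\|_{L^\infty(L^2)}+\cE(0)+\min\{t^{-1},\|\xi_0\|_E\}\big),
\end{equation}
and
\begin{equation}\label{1.abs}
\|\xi(t)\|_E\le\cP(\Lambda_0)\quad\text{for } t\ge1+C\cE(0)^{2/3}.
\end{equation}
For initial data in a bounded set of $E$, there is $k$ such that
\begin{equation}\label{1.glip}
\|\xi_1(t)-\xi_2(t)\|_E\le2e^{kt}\|\xi_1(0)-\xi_2(0)\|_E,\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\sigma:=3/q<1$ and $\frac1r=\frac12+\frac1q$, so that $L^r\subset\cH^{-\sigma}$. We have
$$
\|\curl u\times u\|_{L^r}\le C\|\nabla u\|\,\|u\|_{L^q},\qquad \big\||u|^3\big\|_{L^r}\le\|u\|_{L^q}\|u\|_{L^3}\|u\|_{L^6}.
$$
Fix a time $t>0$ in the interval of existence. By Lemma \ref{Lem.key} and \eqref{1.w}, on $[t/2,t]$,
$$
\|G\|_{\cH^{-\sigma}}\le M(1+\|v\|_{\cH^1}),\qquad M:=\cP(\Lambda+t^{-1}).
$$
For $\tau\le\min\{1,t/2\}$ put $t_0:=t-\tau$ and $Z:=\sup_{0<s\le\tau}s^{1/2}\|v(t_0+s)\|_{\cH^1}$. The Duhamel formula from $t_0$ and \eqref{1.heat} give
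\begin{align*}
Z&\le C\|v(t_0)\|+CM\sup_{s\le\tau}s^{1/2}\int_0^s(s-s')^{-\frac{1+\sigma}2}\big(1+Z\,s'^{-1/2}\big)\,ds'\\
&\le C\|v(t_0)\|+CM\tau^{\frac{1-\sigma}2}(1+Z).
\end{align*}
Take the largest admissible $\tau$ with $CM\tau^{(1-\sigma)/2}\le\frac12$. Then $Z\le\cP(\Lambda)$ and $\tau^{-1}\le\cP(\Lambda+t^{-1})$. Therefore $\|\xi(t)\|_E\le\cP(\Lambda+t^{-1})$.

This bound excludes blow-up of the $E$-norm, so the solution is global by Proposition \ref{Prop.loc}. The same proposition controls the solution for $t\le1/\cP(\|\xi_0\|_E+\Lambda_0)$, which completes the proof of \eqref{1.main}. To get \eqref{1.abs}, apply \eqref{1.main} starting from time $t-1$ and use \eqref{1.dis}. To get \eqref{1.glip}, iterate \eqref{1.lip}.
\end{proof}

The right-hand side of \eqref{1.main} involves only the energy when $t>0$. This allows us to treat all solutions of Leray--Hopf type.

\begin{definition}
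A weak energy solution is a distributional solution $(u,p)$ of \eqref{0.main} on $[0,\infty)$ with the following properties. It is weakly continuous in $L^2\times\bar L^2$, we have $u\in L^2_{loc}([0,\infty),H^1_0)$ and $m(u)\in L^1_{loc}[0,\infty)$, and
\begin{equation}\label{1.ineq}
\cE(t)+2\int_s^t\big(\langle Au,u\rangle+(f(u)-g,u)\big)\,dt'\le\cE(s)
\end{equation}
for $s=0$ and almost every $s>0$, and for all $t\ge s$.
\end{definition}

\begin{corollary}\label{Cor.weak}
A weak energy solution exists for all $(u_0,p_0)\in L^2\times\bar L^2$. Every weak energy solution is strong on $(0,\infty)$ and satisfies $\|\xi(t)\|_E\le\cP(\Lambda+t^{-1})$ and \eqref{1.abs}.
\end{corollary}

\begin{proof}
Approximate $u_0$ in $L^2$ by elements of $H^1_0$. By \eqref{1.en1} and \eqref{1.F}, the corresponding velocities are bounded in $L^2_{loc}(H^1_0)\cap W^{1,6/5}_{loc}(H^{-1})$. Hence a subsequence converges in $L^2_{loc}(L^2)$, and the limit solves \eqref{0.main}. It satisfies \eqref{1.ineq} with $s=0$ by lower semicontinuity. By \eqref{1.main} it is locally bounded in $E$ for $t>0$. By the Duhamel formula it is then strong for $t>0$, so \eqref{1.ineq} is an equality for $s>0$.

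Now let $(u_1,p_1)$ be any weak energy solution. For almost every $s$, \eqref{1.ineq} holds and $u_1(s)\in H^1_0$. Let $(u_2,p_2)$ be the strong solution with the same data at time $s$, and denote differences by a bar. We have $\Dt u_1\in L^{6/5}_{loc}(H^{-1})$ and $u_2\in C(H^1_0)\cap W^{1,\infty}_{loc}(H^{-1})$, so each solution can be tested with the other. Together with \eqref{1.ineq} and \eqref{1.en} this gives
$$
\|\bar u(t)\|^2+\eb\|\bar p(t)\|^2+2\int_s^t\|\nabla\bar u\|^2dt'\le2\int_s^t\big(|(\curl\bar u\times u_2,\bar u)|+L\|\bar u\|^2\big)dt' .
$$
The first integrand on the right is at most $\|\nabla\bar u\|^2+C\|u_2\|^4_{L^6}\|\bar u\|^2$. By Gronwall's inequality the two solutions coincide on $[s,\infty)$. It remains to let $s\to0$ and use $\cE(s)\le\cE(0)+C\Gamma s$.
\end{proof}

\section{Asymptotic regularity}\label{s2}

In this section and the next, $g\in L^2(\Om)$ is independent of time. By Theorem \ref{Th.main}, problem \eqref{0.sys} generates a semigroup $S(t):E\to E$. It has an absorbing ball $\mathbb B^0$ of radius $\cP(\Lambda_0)$. The pressure is not smoothed in finite time, but the nonlinear part $K(t)=S(t)-T(t)$ is more regular than the solution.

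\begin{proposition}\label{Prop.boot}
Let $(s,r)$ be $(0,\frac13)$ or $(\frac13,1)$. If $\|S(t)\xi_0\|_{E^s}\le M$ for all $t\ge0$, then
\begin{equation}\label{2.boot}
\|S(t)\xi_0-T(t)\xi_0\|_{E^r}\le\cP(M+\Lambda_0),\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Consider the first component of \eqref{1.K}. If $s=0$, then $G$ is bounded in $\cH^{-1/2}$, and \eqref{1.heat} gives the bound in $\cH^{4/3}$.

Let $s=\frac13$. Then $u$ is bounded in $\cH^{4/3}$ and $\Dt u$ is bounded in $\cH^{-1}$. By interpolation, $u$ is H\"older continuous in time with values in $\cH^{5/4}$, with exponent $\frac1{28}$. Since $H^{5/4}\subset L^{12}\cap W^{1,12/5}$, the map $N:\cH^{5/4}\to L^2$ is Lipschitz on bounded sets. So $G$ is bounded and H\"older continuous in $L^2$, with polynomial bounds. The bound in $\cH^2$ now follows from \eqref{1.heat} and the identity
$$
A\int_0^te^{-(t-t')A}G(t')\,dt'=(1-e^{-tA})G(t)+\int_0^tAe^{-(t-t')A}\big(G(t')-G(t)\big)dt' .
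$$

In both cases, adding $e^{-tA}v(0)$ gives $\|v(t)\|_{\cH^{1+r}}\le\cP(M+\Lambda_0)(1+t^{-1/3})$. We insert this in the second component of \eqref{1.K} and use Proposition \ref{Prop.A}.
\end{proof}

We shall use the transitivity of exponential attraction \cite{FGMZ}. It states that, under \eqref{1.glip}, if a bounded set $B_2$ attracts $S(t)B_1$ exponentially and a bounded set $B_3$ attracts $S(t)B_2$ exponentially, then $B_3$ attracts $S(t)B_1$ exponentially. Below, $\dist$ is the Hausdorff semidistance.

\begin{theorem}\label{Th.reg}
The space $E^1$ is preserved by $S(t)$, and
\begin{equation}\label{2.dis}
\|S(t)\xi_0\|_{E^1}\le Q(\|\xi_0\|_{E^1})e^{-\beta t}+\cP(\Lambda_0).
\end{equation}
Moreover, there is a closed ball $\mathbb B^1$ in $E^1$ of radius $\cP(\Lambda_0)$ such that
\begin{equation}\label{2.attr}
\dist_E(S(t)B,\mathbb B^1)\le Q(\|B\|_E)e^{-\beta t}
\end{equation}
for every bounded $B\subset E$. Here $\beta>0$ and the monotone function $Q$ may depend on $\eb$ and $g$.
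\end{theorem}

\begin{proof}
Let $\xi_0\in E^1$. Estimate \eqref{1.main} and two applications of \eqref{2.boot} with \eqref{1.T} bound the trajectory in $E^{1/3}$ and then in $E^1$, uniformly in time. Once the trajectory stays in $\mathbb B^0$, we restart it and apply \eqref{2.boot} with $M=\cP(\Lambda_0)$. By \eqref{1.T}, it is absorbed by a ball of radius $\cP(\Lambda_0)$ in $E^{1/3}$. A second restart gives absorption in $E^1$. The absorption times are controlled by $\|\xi_0\|_{E^1}$, so \eqref{2.dis} follows.

By \eqref{2.boot} and \eqref{1.T}, the set $S(t)\mathbb B^0$ is attracted exponentially in $E$ by a ball $\mathbb B^{1/3}\subset E^{1/3}$ of radius $\cP(\Lambda_0)$. Trajectories starting in $\mathbb B^{1/3}$ are bounded in $E^{1/3}$ by $\cP(\Lambda_0)$. For the same reason they are attracted exponentially by a ball $\mathbb B^1\subset E^1$. Transitivity gives \eqref{2.attr}.
\end{proof}

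In particular, for data in $E^1$ the velocity is bounded and H\"older continuous in $\bar\Om$, uniformly for all $t\ge0$.

\section{Attractors}\label{s3}

\begin{definition}
The global attractor of $S(t)$ is a compact set $\mathcal A\subset E$ such that $S(t)\mathcal A=\mathcal A$ and $\dist_E(S(t)B,\mathcal A)\to0$ for every bounded $B\subset E$. An exponential attractor is a compact set $\mathcal M\subset E$ of finite fractal dimension such that $S(t)\mathcal M\subset\mathcal M$ and $\dist_E(S(t)B,\mathcal M)\le Q(\|B\|_E)e^{-\beta t}$ for some $\beta>0$.
\end{definition}

\begin{theorem}\label{Th.attr}
Let \eqref{0.par} and \eqref{0.f} hold, and let $g\in L^2(\Om)$. Then $S(t)$ has a global attractor $\mathcal A_\eb$ and an exponential attractor $\mathcal M_\eb$, both bounded in $E^1$. Moreover,
\begin{equation}\label{3.dim}
\|\mathcal A_\eb\|_{E^1}+\dim_F(\mathcal A_\eb,E)\le C\big(\eb^{-1}+\|g\|\big)^\gamma ,
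\end{equation}
where $\gamma$ depends only on $\kappa$.
\end{theorem}

\begin{proof}
The operators $S(t)$ are continuous, and $\mathbb B^1$ is a compact attracting set in $E$. By the standard existence theorem \cite{BV}, the global attractor exists, lies in $\mathbb B^1$, and is the union of all complete bounded trajectories.

We estimate its dimension. Apply Proposition \ref{Prop.loc} with $M=\cP(\Lambda_0)$ and write $S(\tau)=T(\tau)+K(\tau)$. By \eqref{1.T}, $\|T(\tau)\|_{\mathcal L(E)}\le1-2\eta$ with $\eta\ge1/\cP(\Lambda_0)$. Let $X\subset\mathcal A_\eb$ have diameter at most $d$ in $E$. By \eqref{1.lip}, $K(\tau)X$ lies in a ball of radius $\cP(\Lambda_0)d$ in $E^{1/3}$. The unit ball of $E^{1/3}$ can be covered by $\exp(C\delta^{-9})$ sets of diameter $\delta\le1$ in $E$, see \cite{Tri}. So $X$ splits into at most $n$ parts whose images under $K(\tau)$ have diameter at most $\eta d$, where $\ln n\le\cP(\Lambda_0)$. Their images under $S(\tau)$ have diameter at most $(1-\eta)d$.

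By invariance and induction, $\mathcal A_\eb$ is covered by $n^j$ sets of diameter $(1-\eta)^j\operatorname{diam}\mathcal A_\eb$ for every $j$. Hence $\dim_F\mathcal A_\eb\le\eta^{-1}\ln n$, which proves \eqref{3.dim}. This covering argument is the one used for quasi-stable systems in \cite{CL}.

For the exponential attractor we use the following result of \cite{EMZ}, see also \cite[Section 4]{KZ}. Let $\mathbb B\subset E$ be closed and bounded. Suppose that $S:\mathbb B\to\mathbb B$ is the sum of a map with Lipschitz constant less than $\frac12$ in $E$ and a Lipschitz map from $E$ to a space compactly embedded in $E$. Then the iterates of $S$ have an exponential attractor $\mathcal M_d\subset\mathbb B$.

Let $\mathbb B$ be the closure in $E$ of $\bigcup_{t\ge0}S(t)\mathbb B^1$. It is positively invariant, and it is bounded in $E^1$ by \eqref{2.dis}. With $\tau$ chosen for this set,
$$
S(j\tau)=T(j\tau)+\sum_{i=0}^{j-1}T\big((j-1-i)\tau\big)K(\tau)S(i\tau).
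$$
For large $j$ the first term has norm less than $\frac12$. The sum is Lipschitz from $E$ to $E^{1/3}$ by \eqref{1.lip} and \eqref{1.T}. So $\mathcal M_d$ exists for $S=S(j\tau)$, and we set $\mathcal M_\eb:=\bigcup_{0\le t\le j\tau}S(t)\mathcal M_d$.

On $\mathbb B$ the derivatives $\Dt u$ and $\Dt p$ are bounded in $L^2$, and $u$ is bounded in $H^2$. Thus $(t,\xi)\mapsto S(t)\xi$ is H\"older continuous into $E$ on $[0,j\tau]\times\mathbb B$. It follows that $\mathcal M_\eb$ is compact, positively invariant and finite-dimensional, and that it attracts $\mathbb B$ exponentially. By \eqref{2.attr} and transitivity, it attracts every bounded set exponentially.
\end{proof}

By Corollary \ref{Cor.weak}, both attractors also attract all weak energy solutions, uniformly on sets of bounded initial energy.

\section{The incompressible limit}\label{s4}

We now show that the regular flows constructed above approximate the incompressible ones, for finite time and at the level of attractors. In addition to \eqref{0.f} we assume that
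\begin{equation}\label{4.f}
f'(u)\ge0,\qquad |f'(u)|\le C(1+|u|).
\end{equation}
This covers $f=0$ and the Darcy--Forchheimer law.

Let $\mathbb P$ be the Leray projector, $H:=\mathbb PL^2$ and $V:=H\cap H^1_0$. A Leray--Hopf solution on $I=\R$ or $I=[0,\infty)$ is a weak solution $u\in C_w(I,H)\cap L^2_{loc}(I,V)$ of
\begin{equation}\label{4.NS}
\Dt u+(u,\nabla)u-\Delta u+\nabla p_s+f(u)=g,\qquad\divv u=0,
\end{equation}
which satisfies \eqref{1.ineq} with $\cE=\|u\|^2$ for almost every $s$ and all $t\ge s$. If $I=[0,\infty)$, the value $s=0$ is included. The weak global attractor $\mathcal A_w$ is the set of values $u(0)$ of the Leray--Hopf solutions on $\R$ which are bounded in $H$, see \cite{FT}.

\begin{theorem}\label{Th.lim}
Let \eqref{4.f} hold and let $\eb_n\to0$. Let $(u_n,p_n)$ be strong solutions with $\eb=\eb_n$ such that either
\begin{itemize}
\item[(a)] $I=\R$, $g\in L^2(\Om)$, and $(u_n,p_n)$ lies on $\mathcal A_{\eb_n}$; or
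\item[(b)] $I=[0,\infty)$, $u_n(0)\to u_0\in H$ and $\sqrt{\eb_n}\,p_n(0)\to0$ in $L^2$.
\end{itemize}
Then, along a subsequence,
$$
(u_n,\sqrt{\eb_n}\,p_n)\to(u,0)\ \text{ in } L^2_{loc}(I,L^2),\qquad \mathbb Pu_n\to u\ \text{ in } C_{w,loc}(I,H),
$$
where $u$ is a Leray--Hopf solution of \eqref{4.NS} on $I$. In case (a) it is bounded in $H$. Consequently,
\begin{equation}\label{4.usc}
\lim_{\eb\to0}\ \sup_{(u,p)\in\mathcal A_\eb}\dist_w(\mathbb Pu,\mathcal A_w)=0,
\end{equation}
where $\dist_w$ is any metric for the weak topology on a large ball of $H$.
\end{theorem}

The difficulty is that sound waves cannot leave $\Om$ and might retain part of the energy. This would destroy the energy inequality in the limit. For compressible flows, it was shown in \cite{DGLM} by a boundary layer analysis that the wall damps all acoustic modes except those generated by Neumann eigenfunctions whose gradient vanishes on $\partial\Om$. We call such eigenfunctions \emph{exceptional}; a ball has infinitely many. Below, the non-exceptional modes are removed by a compactness argument. The exceptional ones are shown to receive no energy from the flow.

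\begin{proof}
Put $\lambda_n:=\eb_n^{-1/2}$ and $\pi_n:=p_n/\lambda_n$. Then
\begin{equation}\label{4.ac}
\Dt u_n+\lambda_n\nabla\pi_n=F_n,\qquad \Dt\pi_n+\lambda_n\divv u_n=0 .
\end{equation}
By Theorem \ref{Th.en}, $(u_n,\pi_n)$ is bounded in $L^\infty(I,L^2)$. Let $J\subset I$ be a compact interval. By \eqref{1.en1} and \eqref{1.F}, $u_n$ is bounded in $L^2(J,H^1_0)$ and hence in $L^{10/3}(J\times\Om)$, and $F_n$ is bounded in $L^{6/5}(J,H^{-1})$.

Thus $\mathbb Pu_n$ is bounded in $L^2(J,H^1)\cap W^{1,6/5}(J,V^*)$. Passing to a subsequence, $\mathbb Pu_n\to u$ in $L^2(J,L^2)$ and in $C_w(J,H)$ for every $J$. Since $\divv u_n\to0$ in distributions, we also have $u_n\rightharpoonup u$ in $L^2(J,H^1_0)$.

Choose an orthonormal family $\{\phi_k\}$, possibly empty, which spans the exceptional eigenfunctions with positive eigenvalue:
$$
-\Delta\phi_k=\sigma_k^2\phi_k,\qquad \sigma_k>0,\qquad \psi_k:=\sigma_k^{-1}\nabla\phi_k\in H^1_0 .
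$$
The fields $\psi_k$ are orthonormal and orthogonal to $H$. Let $\mathbb Q_0$ be the orthogonal projector onto their closed span, and let $\mathbb Q_1:=1-\mathbb P-\mathbb Q_0$.

\smallskip
{\it Step 1. Non-exceptional modes.} We claim that for all $\Sigma,\eta>0$ there is $C_{\Sigma,\eta}$ such that
\begin{equation}\label{4.res}
\|\mathbb Q_1U\|\le\eta\|\nabla U\|+C_{\Sigma,\eta}\big(\|i\sigma U+\nabla\Pi\|_{H^{-1}}+\|i\sigma\Pi+\divv U\|\big)
\end{equation}
for all $\sigma\in[-\Sigma,\Sigma]$ and all complex-valued $U\in H^1_0$, $\Pi\in\bar L^2$.

If not, there is a sequence with $\|\mathbb Q_1U_j\|=1$ and $\|\nabla U_j\|\le1/\eta$, for which the bracket tends to zero. Then $\nabla\Pi_j$ is bounded in $H^{-1}$, so $\Pi_j$ is bounded in $\bar L^2$. A limit point satisfies
$$
U\in H^1_0,\qquad \|\mathbb Q_1U\|=1,\qquad i\sigma U+\nabla\Pi=0,\qquad i\sigma\Pi+\divv U=0 .
$$
If $\sigma=0$, then $U$ is solenoidal. If $\sigma\ne0$, then $-\Delta\Pi=\sigma^2\Pi$ and $\nabla\Pi\in H^1_0$, so $U$ is the gradient of an exceptional eigenfunction. In both cases $\mathbb Q_1U=0$, a contradiction.

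Let $\zeta$ be a smooth cut-off function supported in the interior of $I$. Let $U(\omega)$ and $\Pi(\omega)$ be the Fourier transforms in time of $\zeta u_n$ and $\zeta\pi_n$, and put $\sigma=\omega/\lambda_n$. The functions $\zeta F_n+\zeta'u_n$ and $\zeta'\pi_n$ are bounded in $L^1(H^{-1})$ and $L^1(L^2)$ respectively. By \eqref{4.ac}, the bracket in \eqref{4.res} is therefore at most $C/\lambda_n$ for every $\omega$. By Plancherel's theorem,
$$
\int_{|\omega|\le\Sigma\lambda_n}\|\mathbb Q_1U\|^2d\omega\le C\eta^2+C'_{\Sigma,\eta}\lambda_n^{-1}.
$$
For $|\omega|>\Sigma\lambda_n$, the first equation gives $\|U\|_{H^{-1}}\le C\|\Pi\|/\Sigma+C/|\omega|$. Since $\|U\|^2\le C\|U\|_{H^{-1}}\|\nabla U\|$,
$$
\int_{|\omega|>\Sigma\lambda_n}\|U\|^2d\omega\le C\big(\Sigma^{-2}+(\Sigma\lambda_n)^{-1}\big)^{1/2}.
$$
Let $n\to\infty$, then $\eta\to0$, then $\Sigma\to\infty$. We obtain $\zeta\mathbb Q_1u_n\to0$ in $L^2(L^2)$. By the uniform energy bound, $\mathbb Q_1u_n\to0$ in $L^2(J,L^2)$ for every $J$.

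\smallskip
{\it Step 2. Exceptional modes.} Put
$$
a_{k,n}:=(u_n,\psi_k),\qquad z_{k,n}:=e^{-i\lambda_n\sigma_kt}\big(a_{k,n}+i(\pi_n,\phi_k)\big).
$$
Since $\psi_k\in H^1_0$ is an admissible test function, \eqref{4.ac} gives
\begin{equation}\label{4.z}
z_{k,n}'=e^{-i\lambda_n\sigma_kt}\langle F_n,\psi_k\rangle .
\end{equation}
The right-hand side is bounded in $L^{6/5}(J)$. Along a diagonal subsequence, $z_{k,n}\to z_k$ locally uniformly, and $e(t):=\sum_k|z_k(t)|^2$ is bounded on $I$. We have $a_{k,n}=\operatorname{Re}(z_{k,n}e^{i\lambda_n\sigma_kt})$. So, weakly-$*$ in $L^\infty(J)$,
\begin{equation}\label{4.osc}
a_{k,n}\rightharpoonup0,\qquad a_{k,n}^2\rightharpoonup\tfrac12|z_k|^2,\qquad a_{j,n}a_{k,n}\rightharpoonup0\ \text{ if }\sigma_j\ne\sigma_k .
\end{equation}

Define
$$
y_n^\Sigma:=\sum_{\sigma_k\le\Sigma}a_{k,n}\psi_k,\qquad r_n^\Sigma:=u_n-u-y_n^\Sigma .
$$
Since $\sigma_ka_{k,n}=-(\divv u_n,\phi_k)$, we have $\sum_k\sigma_k^2a_{k,n}^2\le\|\divv u_n\|^2$. The field $y_n^\Sigma$ is curl-free and lies in $H^1_0$, so $\|\nabla y_n^\Sigma\|\le\|\divv u_n\|$. Hence $y_n^\Sigma$ and $r_n^\Sigma$ are bounded in $L^{10/3}(J\times\Om)$, uniformly in $n$ and $\Sigma$. Also $\|\mathbb Q_0u_n-y_n^\Sigma\|\le\|\divv u_n\|/\Sigma$. By Step 1 and interpolation,
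\begin{equation}\label{4.r}
\lim_{\Sigma\to\infty}\limsup_{n\to\infty}\|r_n^\Sigma\|_{L^3(J\times\Om)}=0 .
\end{equation}
From \eqref{4.z} and $\langle Au_n,\psi_k\rangle=(1+\kappa)\sigma_k^2a_{k,n}$ we obtain
\begin{equation}\label{4.mod}
\frac12\frac d{dt}\sum_{\sigma_k\le\Sigma}|z_{k,n}|^2+(1+\kappa)\sum_{\sigma_k\le\Sigma}\sigma_k^2a_{k,n}^2=\big(g-\curl u_n\times u_n-f(u_n),\,y_n^\Sigma\big).
\end{equation}
We integrate over $J=[s,t]$ and let $n\to\infty$. The term with $g$ tends to zero by \eqref{4.osc}.

Consider the inertial term. For $\Sigma'>\Sigma$,
$$
(\curl u_n\times u_n,y_n^\Sigma)=\big(\curl u_n,\ [u+(y_n^{\Sigma'}-y_n^\Sigma)+r_n^{\Sigma'}]\times y_n^\Sigma\big).
$$
For fixed $\Sigma$ the fields $y_n^\Sigma$ are bounded in $L^\infty(J\times\Om)$. By \eqref{4.r}, the contribution of $r_n^{\Sigma'}$ is small when $\Sigma'$ is large. The rest is a finite sum of terms of the form
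$$
a_{k,n}(\curl u_n,u\times\psi_k),\qquad a_{j,n}a_{k,n}(\curl u_n,\psi_j\times\psi_k),\quad\sigma_j\ne\sigma_k .
$$
Now $\curl u_n=\curl\mathbb Pu_n$ is bounded in $L^2(J\times\Om)$ and converges strongly in $L^2(J,H^{-1})$. By density, $(\curl u_n,\chi)$ converges strongly in $L^1(J)$ for every fixed $\chi\in L^2(J\times\Om)$. By \eqref{4.osc}, the integrals of all these terms tend to zero. So the inertial term vanishes in the limit.

For the drag, monotonicity gives
$$
(f(u_n),y_n^\Sigma)\ge(f(u),y_n^\Sigma)+\big(f(u_n)-f(u+y_n^\Sigma),y_n^\Sigma\big).
$$
The integral of the first term tends to zero by \eqref{4.osc}. By \eqref{4.f}, the integral of the second is at most $C\|r_n^\Sigma\|_{L^3(J\times\Om)}$ in modulus, with $C$ independent of $\Sigma$.

Let $\mu>0$ be the first positive Neumann eigenvalue. Letting $n\to\infty$ and then $\Sigma\to\infty$ in the integrated form of \eqref{4.mod}, we arrive at
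$$
e(t)+\mu\int_s^te(t')\,dt'\le e(s),\qquad s<t .
$$
In case (b) we have $e(0)=0$, so $e\equiv0$. In case (a) the function $e$ is non-increasing and $\mu(t-s)e(t)\le\sup e$. Letting $s\to-\infty$ gives $e\equiv0$ again. Thus $y_n^\Sigma\to0$ for every $\Sigma$, and by \eqref{4.r}, $u_n\to u$ in $L^3(J\times\Om)$.

\smallskip
{\it Step 3. The pressure and the energy inequality.} Multiply \eqref{1.bog} by $\zeta$ and integrate in time. Since $\Phi=O(\lambda_n^{-1})$ and $F_n$ is bounded in $L^1_{loc}(H^{-1})$,
$$
\int\zeta\|\pi_n\|^2dt=\int\zeta\,(u_n,\fB\divv u_n)\,dt+O(\lambda_n^{-1}).
$$
Here $u_n$ converges strongly and $\fB\divv u_n\rightharpoonup0$. Hence $\pi_n\to0$ in $L^2(J,L^2)$.

The strong convergence of $u_n$ lets us pass to the limit in \eqref{0.main} with solenoidal test functions. So $u$ is a weak solution of \eqref{4.NS}. Along a further subsequence, $\cE_n(s)\to\|u(s)\|^2$ for almost every $s$, and also for $s=0$ in case (b). For every $t$,
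$$
\|u(t)\|^2\le\liminf\|\mathbb Pu_n(t)\|^2\le\liminf\cE_n(t).
$$
Moreover $f(u_n)\cdot u_n\to f(u)\cdot u$ in $L^1(J\times\Om)$. The energy inequality for $u$ now follows from \eqref{1.en}.

Finally, suppose that \eqref{4.usc} fails along a sequence of points of $\mathcal A_{\eb_n}$. Apply case (a) to complete trajectories passing through these points at $t=0$. Then $\mathbb Pu_n(0)\rightharpoonup u(0)\in\mathcal A_w$ along a subsequence, a contradiction.
\end{proof}

In case (b), weak--strong uniqueness shows that the whole sequence converges to the strong solution of \eqref{4.NS} on any interval where the latter exists. The approximations themselves remain regular for all time.

\section{Generalizations and concluding remarks}\label{s5}

\begin{remark}
Boundedness of $\Om$ matters for dissipativity, but not for the regularity mechanism. For $f=0$ on $\R^3$ or on the torus, take $W=-(A+1)^{-1}\nabla$. This adds the term $w$ to $G$. Identity \eqref{1.en} bounds $\cE$ on finite time intervals. In Lemma \ref{Lem.key} one then has $h\in L^{3/2}+L^2$ and $\|v\|^q_{L^{3q}}\le C(\cD+Y)$. The same computation gives $Y'\le C_T(1+Y)$ on $[0,T]$, and global existence of strong solutions follows as before.
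\end{remark}

\begin{remark}
The condition $\kappa<8$ is used only to choose $q>3$ in \eqref{1.q}. It allows any bulk viscosity smaller than $23/3$ times the shear viscosity. We do not claim that it is sharp. The limit $\kappa\to\infty$ is formally the incompressible problem again, and the exponents allowed by \eqref{1.q} then shrink to $q=2$.
\end{remark}

\begin{remark}
Our theorems concern the Bernoulli form \eqref{0.sys}. They do not extend the results of \cite{KZ} for Temam's form to weaker drag. For that form the inertial term produces the energy flux $\frac12\divv(|u|^2u)$, and the pointwise cancellation in Lemma \ref{Lem.key} is lost. Nor do they give regularity for the incompressible equations, since our bounds grow as $\eb\to0$. They show that this growth is at most polynomial. The optimal exponents in \eqref{1.main} and \eqref{3.dim} remain to be found, as does the answer to whether weak energy solutions with $u_0$ merely in $L^2$ are unique.
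\end{remark}

\appendix
\section{An auxiliary linear problem}

Here we consider the equation $\Dt p+\fA p=0$, where $\fA=-\divv A^{-1}\nabla$. For $\kappa=0$ the next result was proved in \cite[Appendix A]{KZ} by a localization method. We give a spectral proof which works for every $\kappa\ge0$.

\begin{proposition}\label{Prop.A}
The operator $\fA$ is self-adjoint and positive definite in $\bar L^2$. There are $C,\alpha>0$ such that
$$
\|e^{-t\fA}\|_{\mathcal L(\bar H^s)}\le Ce^{-\alpha t},\qquad s\in[0,1],\quad t\ge0 .
$$
\end{proposition}

\begin{proof}
The operator is bounded in $\bar L^2$ and in $\bar H^1$. We have $(\fA p_1,p_2)=\langle AWp_1,Wp_2\rangle$, so it is self-adjoint and $(\fA p,p)=\|\nabla p\|^2_{\cH^{-1}}$. Also
$$
\|p\|^2=-\langle\nabla p,\fB p\rangle\le C\|\nabla p\|_{\cH^{-1}}\|p\| .
$$
Hence $\fA$ is positive definite, which settles the case $s=0$.

Let $\operatorname{Re}z\ge0$ and $h\in\bar H^1$. The equation $(\fA+z)p=h$ has a unique solution $p\in\bar L^2$. We show that $p\in H^1$. The field $w=Wp\in H^1_0$ satisfies
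$$
Aw+\nabla p=0,\qquad \divv w+zp=h .
$$
If $z=0$, this is the Stokes problem $-\Delta w+\nabla p=\kappa\nabla h\in L^2$, $\divv w=h\in H^1$. Its regularity theory gives $p\in H^1$, see \cite{Gal}. If $z\ne0$, eliminating $p$ gives
$$
-\Delta w-(\kappa+z^{-1})\nabla\divv w=-z^{-1}\nabla h\in L^2 .
$$
Since $\operatorname{Re}(\kappa+z^{-1})\ge0$, this system is coercive on $H^1_0$. By the $H^2$-regularity theorem for strongly elliptic systems \cite{McL}, $w\in H^2$. Hence $p=z^{-1}(h-\divv w)\in H^1$.

Thus $\fA+z$ is invertible in $\bar H^1$ whenever $\operatorname{Re}z\ge0$. The spectrum of the bounded operator $\fA$ in $\bar H^1$ is therefore a compact subset of the open right half-plane. This gives exponential decay for $s=1$. The remaining values of $s$ follow by interpolation.
\end{proof}

\end{document}
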